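\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CXRPQ}{\mathsf{CXRPQ}}
\newcommand{\CRPQ}{\mathsf{CRPQ}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSpace}{\mathsf{PSpace}}
\newcommand{\ExpSpace}{\mathsf{ExpSpace}}
\newcommand{\NSpace}{\mathsf{NSpace}}
\newcommand{\Eval}{\textsc{Eval}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\dol}{\$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{The Complexity of Conjunctive Regular Path Queries with String Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjunctive xregex path queries ($\CXRPQ$s) extend conjunctive regular path queries by backreferences. Schmid proved that the variable-star free ones can be evaluated in $\ExpSpace$ in combined complexity and in $\NL$ in data complexity, and he asked for an upper bound for the whole class. We show that evaluation is $\PSpace$-complete in combined complexity for \emph{all} $\CXRPQ$s. For variable-star free queries with $N$ variable occurrences, we obtain nondeterministic space $O((|q|+3^{N/3})\log|\D|)$, which is optimal in the worst case. We then divide all queries into three syntactic types, with data complexity in $\NL$, $\NP$ and $\PSpace$. Every query of the second or third type becomes complete for its class once its edges and variables are enclosed in marker symbols. Without markers no finite classification exists: already with one edge and one variable, there is a complete query for each class $\NSpace(\log^k n)$, and having $\NL$ data complexity is a $\Sigma^0_2$-complete property.
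\end{abstract}

\section{Introduction}

Conjunctive regular path queries ($\CRPQ$s) form the common core of query languages for graph databases. Such a query is a small graph whose edges carry regular expressions. It holds if its nodes can be placed in the database so that every edge is realised by a suitably labelled path. The labels of different paths are chosen independently.

Schmid's \emph{conjunctive xregex path queries} ($\CXRPQ$s)~\cite{Schmid} tie these labels together by the backreferences of regular expression libraries. The expression $\x\{\gamma\}$ stores a word matched by $\gamma$ in the variable $\x$, and every other occurrence of $\x$, on any edge, repeats that word. For instance, two edges labelled $\x\{(\ta\vee\tb)^+\}$ and $\x^+$ ask for two paths such that the second label is a power of the first.

\subsection{Main Goal of this Work}

The main result of~\cite{Schmid}, Theorem~2 there, concerns \emph{variable-star free} queries, in which no variable is iterated by a star or plus. They can be evaluated in nondeterministic space $2^{\mathrm{poly}(|q|)}\log|\D|$, hence in $\ExpSpace$ in combined complexity and in $\NL$ in data complexity. The accompanying $\PSpace$ lower bound is matched only under a restriction on the nesting of variables. For unrestricted queries, \cite{Schmid} proves $\PSpace$-hardness in data complexity and leaves the upper bound open. We address three questions.
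\begin{enumerate}
\item\label{qone} What is the combined complexity, with and without variable-star freeness?
\item\label{qtwo} How must the factor in front of $\log|\D|$ depend on the query?
\item\label{qthree} Which other queries have $\NL$ data complexity, and what complexities can the remaining ones have?
\end{enumerate}

\subsection{Earlier Work on String Constraints and Automata}

Two lines of work come close to Question~\ref{qone}. The first needs variables that are not iterated. Anderson et al.~\cite{Anderson} show that it is $\PSpace$-complete whether an automaton accepts a word matching a given pattern with variables. Freydenberger~\cite{FreyLogic}, and Freydenberger and Schmid~\cite{FreySchmid}, decide intersection emptiness for variable-star free expressions and related automata in $\PSpace$, by means of word equations with regular constraints. That method can be adapted to variable-star free queries, so the new part of our answer to Question~\ref{qone} is the unrestricted case.

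The second line is the $\ExpSpace$ procedure of Chen et al.~\cite{Chen} for straight-line string constraints with a replace-all function. The systems of Section~\ref{sec:branches} can be written in that formalism. Our algorithm shares its idea of passing pairs of states on to a substituted variable. We save an exponential because all our pairs belong to the database itself, and no product automaton is ever passed on.

Question~\ref{qthree} is related to \emph{regular realizability}, where one asks whether a given automaton accepts a word of a fixed language. Vyalyi~\cite{Vyalyi} shows that, for arbitrary fixed languages, these problems take essentially all complexities. He puts all ill-formed words into the language, so that pumpable instances become trivially positive. Section~\ref{sec:hierarchy} combines this trick with Freydenberger's description of invalid computations by one backreference~\cite{FreyExt}. Our lower bounds rest on the intersection problem for automata~\cite{Kozen,KLV,Wehar}, which is known to drop to $\NP$ for bounded languages~\cite{FHW}. For the different extension of $\CRPQ$s by regular relations, Figueira and Ramanathan~\cite{FR} classify the combined and the parameterised complexity.

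\subsection{Technical Contributions}

All upper bounds come from one algorithm. For every variable it records the pairs of database nodes that the image of the variable has to connect. A variable may be copied arbitrarily often, but there are only $|V_\D|^2$ such pairs. Hence evaluation is $\PSpace$-complete for the whole class (Theorem~\ref{thm:main}).

The number of pairs is also at most the number of copies. For variable-star free queries with $N$ variable occurrences, this replaces the factor $2^{\mathrm{poly}(|q|)}$ by $O(|q|+3^{N/3})$, and an unconditional lower bound matches it (Theorems~\ref{thm:vsf} and~\ref{thm:vsflower}).

For Question~\ref{qthree}, we look at the definitions of those variables that can be copied arbitrarily often. If they describe finite languages, then the data complexity is in $\NL$. If they describe bounded languages, then it is in $\NP$. For queries whose edges and variables are delimited by markers, this yields a trichotomy into $\NL$, $\NP$-complete and $\PSpace$-complete (Theorem~\ref{thm:tri}). One would like the same trichotomy for all queries. We show that it fails, without any complexity-theoretic assumption, and that the queries with $\NL$ data complexity have no decidable characterisation (Theorems~\ref{thm:hier} and~\ref{thm:undec}).

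\section{Preliminaries}

We write $|w|_a$ for the number of occurrences of the symbol $a$ in the word $w$. Reductions are logspace many-one reductions. Space is measured in bits. As in~\cite{Schmid}, we assume $|q|=O(|\D|)$ when stating space bounds; otherwise $\log|\D|$ is to be read as $\log(|q|+|\D|)$.

\subsection{Conjunctive Xregex Path Queries}

A \emph{graph database} $\D=(V_\D,E_\D)$ is a non-empty directed graph with edge labels from a finite alphabet $\Sigma$. We write $u\xrightarrow{w}v$ if some path from $u$ to $v$ is labelled $w$.

An \emph{xregex} is built from letters of $\Sigma$, the empty word $\varepsilon$ and \emph{references} $\x$, using concatenation, $\vee$, ${}^+$ and \emph{definitions} $\x\{\alpha\}$. We let $\alpha^*$ abbreviate $\alpha^+\vee\varepsilon$. (An edge labelled $\varnothing$ makes a query unsatisfiable, and we ignore this case.) Replacing each $\x\{\beta\}$ by $\triangleright_\x\,\beta\,\triangleleft_\x$ turns $\alpha$ into a classical regular expression. Its words are the \emph{ref-words} of $\alpha$.

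A Boolean $\CXRPQ$ $q$ is a directed graph with edge set $E$, where the edge $e$ leads from $s_e$ to $t_e$ and carries an xregex $\alpha_e$. Let $X$ be the set of its string variables. Two conditions are required.
\begin{itemize}
\item \emph{Sequentiality}: for every choice of ref-words $r_e$ of the $\alpha_e$, each symbol $\triangleright_\x$ occurs at most once in total.
\item \emph{Acyclicity}: the relation ``$\y$ is referenced or defined inside a definition of $\x$'' is acyclic.
\end{itemize}
A \emph{match} consists of ref-words $r_e$ and a map $\psi\colon X\to\Sigma^*$, extended to the morphism that fixes $\Sigma$ and erases parentheses, such that
\begin{itemize}
\item $\psi(\x)=\psi(u)$ whenever $\triangleright_\x\,u\,\triangleleft_\x$ is a factor of some $r_e$, and
\item $\psi(\x)=\varepsilon$ whenever $\x$ has a definition in $q$, but $\triangleright_\x$ occurs in no $r_e$.
\end{itemize}
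A variable with no definition in $q$ thus ranges over $\Sigma^*$. We write $\D\models q$ if there are a match and a map $h$ from the nodes of $q$ to $V_\D$ with $h(s_e)\xrightarrow{\psi(r_e)}h(t_e)$ for all $e$. This is the semantics of~\cite[Sections~3.1 and~4]{Schmid} in unfolded form.

The query is \emph{variable-star free} if no reference lies under a ${}^+$. By $N(q)$ we denote the total number of references and definitions in $q$. For a fixed $q$, $\Eval(q)$ is the problem of deciding $\D\models q$ for a given $\D$.

\subsection{Automata and Space Complexity}

A regular language is \emph{bounded} if it is a finite union of sets of the form $u_0v_1^*u_1\cdots v_r^*u_r$. We use the following known facts.
\begin{enumerate}
\item[(F1)] A regular language that is not bounded contains a set $p\{v_\ta,v_\tb\}^*s$ with $v_\ta\neq v_\tb$ and $|v_\ta|=|v_\tb|$ (cf.~\cite{GS}). Indeed, in a trim deterministic automaton, either every non-trivial strongly connected component is a single cycle, or some state has loops $u,v$ with $uv\neq vu$. This also shows that boundedness is decidable.
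\item[(F2)] The \emph{intersection problem} asks whether given finite automata $A_1,\dots,A_k$ accept a common word. It is $\PSpace$-complete over two letters~\cite{Kozen} and $\NP$-complete over one letter~\cite{LR}.
\item[(F3)] There is a constant $c_0>0$ such that, for all large $k$, no nondeterministic Turing machine with a binary work tape of length $c_0k\log n$ decides the intersection problem for $k$ deterministic automata over two letters, where $n$ is the input length~\cite{Wehar}.
\item[(F4)] If $s_2$ is space constructible, $s_1(n)\geq\log n$ and $s_1=o(s_2)$, then $\NSpace(s_1)\subsetneq\NSpace(s_2)$~\cite{Immerman,Szel}.
\end{enumerate}

\section{Unrestricted $\CXRPQ$}

Our main result is the following.

\begin{theorem}\label{thm:main}
For arbitrary $q\in\CXRPQ$, one can decide $\D\models q$ in nondeterministic space $O\bigl((|q|+N(q)\,|V_\D|^2)\log|\D|\bigr)$. Consequently, evaluation is $\PSpace$-complete in combined complexity, both for $\CXRPQ$ and for its variable-star free fragment.
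\end{theorem}

The proof has two steps. We first guess which definitions are used. This leaves one classical regular expression for every edge and every variable (Lemma~\ref{lem:branch}). We then process these expressions one at a time, each before those of the variables that it mentions (Lemma~\ref{lem:tokens}).

\begin{example}
Let $q$ have a single edge $e$, labelled
\[
\x\{(\ta\vee\tb)^*\}\;\tc\;\bigl(\y\{(\x\vee\tc)^+\}\,\y^*\;\vee\;\x\bigr).
\]
If we choose the alternative that defines $\y$, we are left with
\[
\gamma_e=\x\,\tc\,\y\,\y^*,\qquad \gamma_\y=(\x\vee\tc)^+,\qquad \gamma_\x=(\ta\vee\tb)^*.
\]
We follow a word of $\gamma_e$ through $\D$. At each variable we jump to a guessed node and record the jump. Next we look for one word of $\gamma_\y$ that realises all jumps recorded for $\y$, which creates further jumps for $\x$. Finally, one word of $\gamma_\x$ has to realise all jumps recorded for $\x$.
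\end{example}

\subsection{Systems and Branches}\label{sec:branches}

\begin{definition}[System]
A \emph{system} $S$ consists of a directed graph with edge set $E$, a set $X$ of variables and, for each $z\in Z=E\cup X$, a classical regular expression $\gamma_z$ over $\Sigma\cup X$ that does not use $\varnothing$. The relation ``$\y$ occurs in $\gamma_\x$'' must be acyclic.

A \emph{derivation} $\delta$ chooses a word $\delta(z)\in\lang(\gamma_z)$ for each $z\in Z$. It determines a unique morphism $\psi_\delta\colon(\Sigma\cup Z)^*\to\Sigma^*$ that fixes $\Sigma$ and satisfies $\psi_\delta(z)=\psi_\delta(\delta(z))$. We call $\delta$ a \emph{witness} for $\D\models S$ if some node map $h$ satisfies $h(s_e)\xrightarrow{\psi_\delta(e)}h(t_e)$ for all $e\in E$.
\end{definition}

The \emph{copy numbers} of a derivation are given by
\begin{equation}\label{eq:copy}
c_\delta(e)=1\quad(e\in E),\qquad c_\delta(\x)=\sum_{z\in Z}c_\delta(z)\,|\delta(z)|_\x\quad(\x\in X).
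\end{equation}
Thus $c_\delta(\x)$ counts how often $\x$ appears when the edges are expanded completely.

Now let $q$ be a query. By sequentiality, no definition lies under a ${}^+$. We \emph{prune} $q$ by replacing, from the outside in, every alternation that contains a definition by one of its two sides. Afterwards there are only concatenations and definitions above each remaining definition, so it is used by every ref-word. By sequentiality again, each variable has at most one remaining definition.

Let $\overline\beta$ denote $\beta$ with every outermost definition $\y\{\cdots\}$ replaced by $\y$. For an edge with pruned label $\beta$, put $\gamma_e=\overline\beta$. For a variable, put
\[
\gamma_\x=\begin{cases}
\overline\beta&\text{if the definition }\x\{\beta\}\text{ remains},\\
\varepsilon&\text{if }\x\text{ has definitions in }q\text{, but none remains},\\
\Sigma^*&\text{if }\x\text{ has no definition in }q.
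\end{cases}
\]
By acyclicity of $q$, this is a system. We call it a \emph{branch} of $q$. It has size $O(|q|)$ and at most $N(q)$ occurrences of variables, and it can be guessed in space $O(|q|\log|q|)$.

\begin{lemma}\label{lem:branch}
The tuples $(\psi(r_e))_{e\in E}$ given by the matches of $q$ are exactly the tuples $(\psi_\delta(e))_{e\in E}$ given by the derivations of the branches of $q$. In particular, $\D\models q$ if and only if $\D\models S$ for some branch $S$.
\end{lemma}

\begin{proof}
No pruned alternation lies under a ${}^+$. Hence the tuples of ref-words of $q$ are exactly those of its pruned versions. In a pruned version, a tuple of ref-words is obtained by choosing, independently, a word of $\gamma_e$ for every edge and a word of $\gamma_\x$ for every remaining definition, and nesting these words into each other. The conditions on $\psi$ then say that $\psi(\x)=\psi(\delta(\x))$ for the variables with a remaining definition. For the other variables, they say that $\psi(\x)=\varepsilon$ or that $\psi(\x)$ is arbitrary, as prescribed by $\gamma_\x$.
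\end{proof}

\subsection{Evaluating a System}

\begin{lemma}\label{lem:tokens}
There is a nondeterministic algorithm that takes a system $S$, a database $\D$ and a number $\kappa$, uses space $O((|S|+\kappa)\log|\D|)$, and has the following properties.
\begin{enumerate}
\item If it accepts, then $\D\models S$.
\item It accepts if some witness $\delta$ satisfies $\sum_{\x\in X}\min\{c_\delta(\x),|V_\D|^2\}\leq\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algorithm maintains a set $R_z\subseteq V_\D\times V_\D$ for every $z\in Z$. It guesses $h$ and starts with $R_e=\{(h(s_e),h(t_e))\}$ and $R_\x=\emptyset$. It rejects as soon as $\sum_{\x}|R_\x|>\kappa$. The elements of $Z$ are processed in an order in which each $z$ precedes all variables that occur in $\gamma_z$. So $R_z$ is final when $z$ is reached.

To process $z$, let $R_z=\{(u_1,v_1),\dots,(u_k,v_k)\}$ and put token $j$ on $u_j$. Guess a word of $\lang(\gamma_z)$ symbol by symbol, storing only a state of an automaton for $\gamma_z$.
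\begin{itemize}
\item For a letter $a\in\Sigma$, every token moves along an $a$-labelled edge.
\item For a variable $\y$, every token jumps from its node $p$ to a guessed node $p'$, and $(p,p')$ is inserted into $R_\y$.
\end{itemize}
At the end of the word, token $j$ must be on $v_j$ for every $j$. The algorithm accepts if all of $Z$ is processed successfully. Apart from $S$ and the automaton, it stores $O(|S|+\kappa)$ nodes, which gives the space bound.

For the first property, let $\delta$ consist of the words guessed in an accepting run. We claim that
\begin{equation}\label{eq:inv}
u\xrightarrow{\psi_\delta(z)}v\quad\text{for all }z\in Z\text{ and }(u,v)\in R_z.
\end{equation}
We use induction, in reverse processing order. Consider the token that travels from $u$ to $v$. Each of its jumps belongs to $R_\y$ for some $\y$ that is processed later, so the jump can be replaced by a path labelled $\psi_\delta(\y)$. This gives a path labelled $\psi_\delta(\delta(z))=\psi_\delta(z)$. For $z\in E$, statement~\eqref{eq:inv} says that $\delta$ is a witness.

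For the second property, take such a witness $\delta$ with its map $h$. We guess $h$ and the words $\delta(z)$, and keep~\eqref{eq:inv} as an invariant. It holds initially. When $z$ is processed, we fix for each token a path labelled $\psi_\delta(\delta(z))$ from its start to its goal. We cut this path according to the symbols of $\delta(z)$ and let the token follow the pieces. Every pair inserted into $R_\y$ is then connected by $\psi_\delta(\y)$, and all tokens arrive.

Processing $z$ inserts at most $|R_z|\,|\delta(z)|_\y$ pairs into $R_\y$. By~\eqref{eq:copy} and induction, $|R_\y|\leq c_\delta(\y)$. Also $|R_\y|\leq|V_\D|^2$, so the limit $\kappa$ is never exceeded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We guess a branch and apply Lemma~\ref{lem:tokens} with $\kappa=N(q)\,|V_\D|^2$. Since $|X|\leq N(q)$, every witness satisfies the condition of the lemma. By Lemma~\ref{lem:branch}, the procedure is correct. Savitch's theorem gives membership in $\PSpace$. Hardness holds already for variable-star free queries~\cite[Theorem~3]{Schmid}.\qed

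\medskip
To check a given answer tuple of a non-Boolean query, we only have to prescribe some values of $h$. Hence the same bound holds for that problem.

\section{Variable-Star Free $\CXRPQ$}

For variable-star free queries, Lemma~\ref{lem:tokens} also gives a bound that is logarithmic in the database.

\begin{theorem}\label{thm:vsf}
For variable-star free $q$, one can decide $\D\models q$ in nondeterministic space $O\bigl((|q|+3^{N(q)/3})\log|\D|\bigr)$.
\end{theorem}

Before proving this, we show that it cannot be improved by more than a constant factor. In particular, the polynomial space bound of Theorem~\ref{thm:main} cannot be made of the form $\mathrm{poly}(|q|)\log|\D|$.

\begin{theorem}\label{thm:vsflower}
There are variable-star free single-edge queries $q_\ell$ over four letters, with $|q_\ell|=O(\ell)$ and $N(q_\ell)=3\ell+1$, and a constant $\epsilon>0$, such that for all large $\ell$ no nondeterministic Turing machine decides $\Eval(q_\ell)$ with $\epsilon\,3^\ell\log|\D|$ bits of work space.
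\end{theorem}

\begin{proof}
Let $\pi_0=\x_0\{\#(\ta\vee\tb)^*\}$ and $\pi_{j+1}=\x_{j+1}\{\pi_j\,\x_j\,\x_j\}$. The edge of $q_\ell$ is labelled $\dol\,\pi_\ell\,\dol$. It matches exactly the words $\dol(\#w)^k\dol$ with $k=3^\ell$ and $w\in\{\ta,\tb\}^*$.

Given automata $A_1,\dots,A_k$, let $\D$ be their disjoint union together with new nodes $s,s',t$ and the following edges:
\begin{itemize}
\item a $\dol$-edge from $s$ to $s'$, and a $\#$-edge from $s'$ to the initial state of $A_1$;
\item $\#$-edges from the final states of $A_i$ to the initial state of $A_{i+1}$;
\item $\dol$-edges from the final states of $A_k$ to $t$.
\end{itemize}
Since $t$ is a sink, a path labelled $\dol(\#w)^k\dol$ leads from $s$ to $t$. Such a path exists if and only if every $A_i$ accepts $w$.

The database is produced by one logspace transducer that does not depend on $k$. A machine as in the statement would therefore solve the intersection problem for $k$ automata with $C(\epsilon k+1)\log n$ bits, where $C$ is an absolute constant. For $\epsilon=c_0/(2C)$ and large $k$, this contradicts~(F3).
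\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vsf}]
Consider a branch and a derivation $\delta$. Let $\x_1,\dots,\x_r$ be the variables that occur in the expressions of the branch, in processing order, and let $\x_j$ occur $d_j\geq1$ times. All other variables have copy number $0$. No occurrence lies under a ${}^+$, so $\sum_z|\delta(z)|_{\x_j}\leq d_j$. By~\eqref{eq:copy},
\[
c_\delta(\x_j)\leq d_j\cdot\max\{1,c_\delta(\x_1),\dots,c_\delta(\x_{j-1})\}.
\]
Since $d\leq3^{d/3}$ for every positive integer $d$, induction gives
\[
c_\delta(\x_j)\leq d_1\cdots d_j\leq3^{(d_1+\dots+d_j)/3}.
\]
The sums $d_1+\dots+d_j$ are distinct integers between $1$ and $N(q)$. Hence
\[
\sum_{\x}c_\delta(\x)\leq\sum_{i=1}^{N(q)}3^{i/3}\leq4\cdot3^{N(q)/3}.
\]
We guess a branch and apply Lemma~\ref{lem:tokens} with $\kappa=4\cdot3^{\lceil N(q)/3\rceil}$.
\end{proof}

\section{A Trichotomy for Marked Queries}

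We now fix the query and allow variables under a ${}^+$. In a system, a \emph{chain} to $\x$ is a sequence $z_0,z_1,\dots,z_r=\x$ such that $z_0\in E$ and each $z_{j+1}$ occurs in $\gamma_{z_j}$. The variable $\x$ is \emph{iterated} if, in some chain to $\x$, some $z_{j+1}$ has an occurrence under a ${}^+$ in $\gamma_{z_j}$.

\begin{definition}[Types]
A query has
\begin{itemize}
\item \emph{type 1} if $\lang(\gamma_\x)$ is finite for every iterated variable $\x$ of every branch;
\item \emph{type 2} if all these languages are bounded and at least one is infinite;
\item \emph{type 3} otherwise.
\end{itemize}
\end{definition}

Here $\lang(\gamma_\x)$ is a language over $\Sigma\cup X$. The type is computable from the query.

\begin{example}
Variable-star free queries have no iterated variables, so they have type~1. So does $\x\{\ta\vee\tb\}\,\y\{(\x\vee\tc)^*\}\,\#\,\y$, which is not variable-star free and has arbitrarily long variable images. The expression $\x\{\gamma\}(\#\x)^*$ has type~2 for $\gamma=\ta^*\tb^*$ and type~3 for $\gamma=(\ta\vee\tb)^*$.
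\end{example}

The type alone cannot imply hardness. For example, $\x\{(\ta\vee\tb)^*\}\,\x^*$ has type~3 and holds in every database. We exclude such effects by making the structure of a match visible in its words, much as one restricts conjunctive queries to be self-join free.

\begin{definition}[Marked query]
The query $q^\sharp$ is obtained from $q$ as follows. First, for each variable $\x$ without a definition, add an isolated edge labelled $\x\{\Sigma^*\}$; this does not change the type. Then introduce new letters $\langle_z$ and $\rangle_z$ for all $z\in E\cup X$. Enclose the label of each edge $e$ in $\langle_e\cdots\rangle_e$, and each definition and each reference of $\x$ in $\langle_\x\cdots\rangle_\x$.
\end{definition}

\begin{theorem}\label{thm:tri}
Let $q$ be a Boolean $\CXRPQ$.
\begin{enumerate}
\item If $q$ has type 1, then $\Eval(q)$ and $\Eval(q^\sharp)$ are in $\NL$.
\item If $q$ has type 2, then $\Eval(q)$ is in $\NP$ and $\Eval(q^\sharp)$ is $\NP$-complete.
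\item If $q$ has type 3, then $\Eval(q)$ is in $\PSpace$ and $\Eval(q^\sharp)$ is $\PSpace$-complete.
\end{enumerate}
\end{theorem}

Thus, unless $\NL=\NP$, type~1 is exactly the range of marked queries to which the $\NL$ bound of~\cite{Schmid} extends.

\subsection{Proof of the Upper Bounds}

A branch of $q^\sharp$ arises from a branch of $q$ by applying the morphism $\y\mapsto\langle_\y\,\y\,\rangle_\y$ and adding the edge markers. This preserves the iterated variables, finiteness and boundedness. It therefore suffices to treat $q$. Type~3 is covered by Theorem~\ref{thm:main}. For the other types we consider each of the finitely many branches separately.

Let $I$ be the set of iterated variables of the branch. If $\x\in I$, then all variables in $\gamma_\x$ belong to $I$. By~\eqref{eq:copy}, $c_\delta(\x)$ is the sum, over all chains to $\x$, of $\prod_j|\delta(z_j)|_{z_{j+1}}$. For $\x\notin I$, each factor is at most $|q|$. Hence there is a constant $\kappa$ with $\sum_{\x\notin I}c_\delta(\x)\leq\kappa$ for all $\delta$.

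\smallskip\noindent\textbf{Type 1.} There are finitely many choices for the restriction of $\delta$ to $I$, and each determines $\psi_\delta$ on $I$. For each choice, we substitute these words for the variables of $I$. The other copy numbers are unchanged. By Lemma~\ref{lem:tokens} with the constant $\kappa$, each of the resulting systems can be evaluated in $\NL$.

\smallskip\noindent\textbf{Type 2.} Let $\rho_\x=\{(u,v)\mid u\xrightarrow{\psi_\delta(\x)}v\}$ for $\x\in I$. As $\lang(\gamma_\x)$ is bounded, we have $\delta(\x)=u_0v_1^{i_1}u_1\cdots v_r^{i_r}u_r$ for one of finitely many fixed tuples of words. Every power of a binary relation on $V_\D$ equals a power with exponent below $2^{|V_\D|^2}$. So we may assume that all exponents are below this number, without changing any $\rho_\x$.

We guess the tuples and the exponents in binary. In reverse processing order, we compute all $\rho_\x$ with $\x\in I$ by repeated squaring, in polynomial time. Let $\D'$ be $\D$ with an additional $\x$-labelled edge for each pair in $\rho_\x$. A word $w$ over $\Sigma\cup I$ connects two nodes in $\D'$ if and only if $\psi_\delta(w)$ connects them in $\D$. It remains to evaluate on $\D'$ the system in which the variables of $I$ are treated as letters. By Lemma~\ref{lem:tokens} with the constant $\kappa$, this is possible in $\NL$, hence in polynomial time.\qed

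\subsection{Proof of the Lower Bounds}

We may assume that every variable of $q$ has a definition. For a derivation $\delta$ of a branch of $q$, let $\varphi_\delta$ be the morphism that fixes $\Sigma$ and satisfies
\[
\varphi_\delta(z)=\langle_z\;\varphi_\delta(\delta(z))\;\rangle_z\qquad(z\in Z).
\]
By Lemma~\ref{lem:branch}, the tuples of words matched by $q^\sharp$ are exactly the tuples $(\varphi_\delta(e))_{e\in E}$. The definition of $\varphi_\delta$ and acyclicity give three properties.
\begin{enumerate}
\item[(M1)] The word $\varphi_\delta(e)$ contains edge markers only as its first and last letter.
\item[(M2)] Every occurrence of $\langle_\x$ in $\varphi_\delta(e)$ starts a factor $\varphi_\delta(\x)$, and this factor contains the markers of $\x$ only as its first and last letter.
\item[(M3)] $\varphi_\delta$ is injective on $(\Sigma\cup X)^*$, since the images of different symbols start with different letters.
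\end{enumerate}

If $q$ has type~3, fix a branch with an iterated variable $\x$ such that $\lang(\gamma_\x)$ is not bounded. Let $\Gamma=\{\ta,\tb\}$ and take $p\{v_\ta,v_\tb\}^*s\subseteq\lang(\gamma_\x)$ from~(F1). If $q$ has type~2, choose the branch and the iterated variable such that $\lang(\gamma_\x)$ is infinite. Let $\Gamma=\{\ta\}$ and take $p\,v_\ta^*\,s\subseteq\lang(\gamma_\x)$ with $v_\ta\neq\varepsilon$. In both cases,
\[
\eta(a_1\cdots a_m)=p\,v_{a_1}\cdots v_{a_m}\,s
\]
defines an injection $\eta\colon\Gamma^*\to\lang(\gamma_\x)$. By~(F2), it suffices to reduce the intersection problem over $\Gamma$ to $\Eval(q^\sharp)$. Let $A_1,\dots,A_k$ be an instance.

\smallskip\noindent\textbf{Creating $k$ copies.} Fix a chain $z_0,\dots,z_r=\x$ in which $z_{i+1}$ occurs under a ${}^+$ in $\gamma_{z_i}$. There are fixed words $p',v',s'$, with $z_{i+1}$ occurring in $v'$, such that $p'v'^ks'\in\lang(\gamma_{z_i})$ for all $k\geq1$. Put $\delta(z_i)=p'v'^ks'$. For the other $j<r$, let $\delta(z_j)$ be a fixed word that contains $z_{j+1}$. Leave $\delta(\x)$ open, and fix all remaining values of $\delta$ arbitrarily.

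Let $W_e$ be obtained by expanding $e$ as in the definition of $\varphi_\delta$, but leaving the symbol $\x$ unexpanded. The words $W_e$ have length $O(k)$, can be computed in logarithmic space, and together contain at least $k$ occurrences of $\x$.

By acyclicity, the words $\varphi_\delta(\y)$ for the variables $\y$ in $\gamma_\x$ depend neither on $k$ nor on $\delta(\x)$. So $\theta(w)=\langle_\x\,\varphi_\delta(\eta(w))\,\rangle_\x$ defines a fixed map on $\Gamma^*$. It is injective by~(M3).

\smallskip\noindent\textbf{The database.} From $A_j$ we build a gadget with an entry and an exit, such that the paths between them spell exactly $\theta(\lang(A_j))$. To this end, we replace each $a$-transition by a path labelled $\varphi_\delta(v_a)$. We add a path labelled $\langle_\x\,\varphi_\delta(p)$ from the entry to the initial state, and paths labelled $\varphi_\delta(s)\,\rangle_\x$ from the final states to the exit.

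The database $\D$ contains the nodes of $q$. For every edge $e$, it contains a \emph{track} from $s_e$ to $t_e$ that spells $W_e$ and has its own inner nodes. Counting over all tracks, the $j$th occurrence of $\x$ is realised by a copy of the gadget of $A_{\min\{j,k\}}$.

\smallskip\noindent\textbf{Correctness.} If all $A_j$ accept $w$, then we put $\delta(\x)=\eta(w)$. The track of $e$ has a path labelled $\varphi_\delta(e)$, so $\D\models q^\sharp$.

Conversely, let $\D\models q^\sharp$ by a derivation $\delta'$ of any branch. The path for $e$ starts with the only $\langle_e$-edge of $\D$, and the track of $e$ can only be left by its $\rangle_e$-edge. By~(M1), the path therefore traverses exactly this track. So all gadgets are traversed. By~(M2), each of them is traversed with the same label $\varphi_{\delta'}(\x)$. This word belongs to every $\theta(\lang(A_j))$. Since $\theta$ is injective, the $A_j$ accept a common word.\qed

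\section{Fixed Queries between $\NL$ and $\PSpace$}\label{sec:hierarchy}

Without markers, one alternative of a query can hide the hard instances of another. We use this to control how often a variable is copied. For a non-decreasing function $f$, let
\[
\mathcal C(f)=\bigcup_{c\geq1}\NSpace\bigl(f(n^c)\log n\bigr).
\]
This class is closed under logspace reductions.

\begin{theorem}\label{thm:hier}
Let $f$ be non-decreasing with $1\leq f(n)\leq n$, and let $f(n)$ be computable from $1^n$ in logarithmic space. Then there is a query $q$ with one edge and one variable, over three letters, such that $\Eval(q)$ is complete for $\mathcal C(f)$.
\end{theorem}

For $f(n)=\min\{n,\lceil\log(n+1)\rceil^{k-1}\}$, we get a complete query for $\NSpace(\log^kn)$. By~(F4), these queries are pairwise inequivalent under logspace reductions. For $k\geq2$, none is in $\NL$ or $\PSpace$-complete, and at most one is $\NP$-complete.

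\begin{theorem}\label{thm:undec}
The set of queries $q$ with $\Eval(q)\in\NL$ is $\Sigma^0_2$-complete. This holds even for queries with one edge and one variable, over three letters.
\end{theorem}

Both theorems follow from one construction. A path has to spell the run of a counter machine, and it carries one copy of the variable whenever the machine \emph{ticks}. Every path that misreports the run satisfies the query outright. If a database has no such path, then it can only contain a short part of the run, and hence only few copies.

\subsection{Queries from Counter Machines}

A \emph{counter machine} $M$ has $d$ counters, finitely many states and a finite set $T$ of transitions. A transition $\tau$ specifies a source state, a target state, which counters are zero, and updates $\Delta_1(\tau),\dots,\Delta_d(\tau)\in\{-1,0,1\}$ that do not decrement a zero counter. For each state and each pattern of zeros there is exactly one transition. Started in its initial state with all counters zero, $M$ thus has a unique infinite run.

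We require that every transition increments counter~1. A set $T_1\subseteq T$ of \emph{ticks} is distinguished, and the first step of the run must be a tick. Let $T_0=T\setminus T_1$, and let $g_M(t)$ be the number of ticks among the first $t$ steps. After $t$ steps all counters are at most $t$, so the first $t$ steps can be simulated in space $O(\log t)$.

\begin{lemma}\label{lem:machine}
From $M$ one can compute a query $q_M$ with one edge and one variable, over three letters, such that $\Eval(q_M)$ is complete for $\mathcal C(g_M)$.
\end{lemma}

\begin{proof}
Write $g=g_M$. We first use the alphabet $T\cup\{\ta_1,\dots,\ta_d,\mathtt0,\mathtt1,\dol\}$. In expressions, a set of letters stands for their alternation.

\smallskip\noindent\textbf{The query.} Describe step $i\geq1$ of the run by $C_i=\tau\,\ta_1^{m_1}\cdots\ta_d^{m_d}$, where $\tau$ is the transition used and $m_1,\dots,m_d$ are the counter values before the step. Since $m_1=i-1$, the $C_i$ are pairwise distinct. Let
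\[
K=\ta_1^*\cdots\ta_d^*,\qquad U=(\mathtt0\vee\mathtt1)^*,\qquad B=T\,K\,U.
\]
A word of $\dol B^+\dol$ splits uniquely into \emph{blocks} from $B$, and the $U$-part of a block is its \emph{payload}. The word is \emph{faithful} if its $i$th block lies in $C_iU$ for every $i$. Since $M$ is deterministic, a word of $\dol B^+\dol$ is unfaithful if and only if one of the following holds:
\begin{enumerate}
\item[(a)] the first block is not in $C_1U$;
\item[(b)] the transition of some block does not fit its pattern of zeros;
\item[(c)] the transitions of two consecutive blocks disagree on the state between them;
\item[(d)] for some $j$, a block with transition $\tau$ and $j$th value $m$ is followed by a block with $j$th value $m'$, where $m'-m\neq\Delta_j(\tau)$.
\end{enumerate}
The words satisfying (a), (b) or (c) form a regular language. For (d), fix $\tau$ and $j$. Let $P=\ta_1^*\cdots\ta_{j-1}^*$ and $Q=\ta_{j+1}^*\cdots\ta_d^*\,U$, and let $F_\Delta$ describe $\{\ta_j^i\mid i\geq0,\ i\neq\Delta\}$. The words with this error are exactly those matched by
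\[
\dol\,B^*\;\tau P\,\x\{\ta_j^*\}\;\Bigl(Q\;TP\,\x\,F_{\Delta_j(\tau)}\;\vee\;F_{-\Delta_j(\tau)}\,Q\;TP\,\x\Bigr)\;Q\,B^*\,\dol.
\]
The first alternative covers $m'\geq m$ and the second covers $m'\leq m$. Let $\alpha_{\mathrm{err}}$ be the alternation of all these expressions and of a classical expression for (a)--(c). It matches exactly the unfaithful words of $\dol B^+\dol$, with at most two copies of $\x$. Further let
\[
\alpha_{\mathrm{eq}}=\dol\,C_1\,\x\{U\}\,\bigl(T_1K\,\x\;\vee\;T_0K\,U\bigr)^*\,\dol,
\]
where the second alternative is dropped if $T_0$ is empty. A faithful word matches $\alpha_{\mathrm{eq}}$ if and only if all its ticking blocks have the same payload. The copy number of $\x$ is then the number of ticking blocks. The edge of $q_M$ is labelled $\alpha_{\mathrm{err}}\vee\alpha_{\mathrm{eq}}$. This xregex is sequential and acyclic.

\smallskip\noindent\textbf{Membership.} We claim that if $\D\models q_M$, then some witness has at most $\kappa=g(|V_\D|)+1$ copies of $\x$. This is clear if $\D$ has a path labelled by an unfaithful word of $\dol B^+\dol$.

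Otherwise, take a path that matches $\alpha_{\mathrm{eq}}$. Its label is faithful. Suppose that it has more than $|V_\D|$ blocks. Then two blocks $i<j$ start at the same node. Cutting out blocks $i,\dots,j-1$ leaves a path with a label in $\dol B^+\dol$ whose $i$th block lies in $C_jU$. This label is unfaithful, a contradiction. So the path has at most $|V_\D|$ blocks, and at most $g(|V_\D|)$ of them tick. This proves the claim.

The number $\kappa$ can be computed in logarithmic space. By Lemmas~\ref{lem:branch} and~\ref{lem:tokens}, $\Eval(q_M)\in\NSpace(g(n)\log n)$.

\smallskip\noindent\textbf{Hardness.} Consider a nondeterministic Turing machine with one work tape and space bound $O(g(n^c)\log n)$, and an input of length $n$. Let $t=n^c$ and $k=g(t)$. As in~\cite{KLV,Wehar}, we divide the work tape into $k$ segments of $O(\log n)$ cells and construct automata $A_1,\dots,A_k$ over $\{\mathtt0,\mathtt1\}$.

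Each $A_j$ reads a sequence of transitions of the Turing machine, coded in binary. It stores the control state, both head positions and the contents of segment $j$. It rejects a transition that contradicts the stored data or the input symbol under the head, and it accepts if the stored control state is accepting. These automata have polynomial size and can be constructed in logarithmic space. They accept a common word if and only if the Turing machine accepts.

Put $L_i=\lang(A_j)$ if step $i$ of $M$ is its $j$th tick, and $L_i=\{\varepsilon\}$ if step $i$ is not a tick. By concatenating paths and the automata $A_j$, we construct in logarithmic space an automaton $\D$ without $\varepsilon$-moves for
\[
\dol\;C_1L_1\;C_2L_2\cdots C_tL_t\;\dol.
\]
Its only $\dol$-edges leave the initial state, which is a source, or enter the final state, which is a sink. Hence the paths with labels in $\dol B^+\dol$ are exactly the accepting paths, and all their labels are faithful. So $\D\models q_M$ if and only if one of these labels has the same payload in all ticking blocks. This means that $A_1,\dots,A_k$ accept a common word.

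\smallskip\noindent\textbf{Three letters.} Finally, replace the $j$th letter of the alphabet by $\#\ta^j\tb$ throughout the query. The old problem reduces to the new one by subdividing edges: matched words are non-empty and start with $\#$, so matching paths consist of complete subdivided edges. The new problem reduces to the old one by drawing an edge with the $j$th letter for each pair of nodes connected by $\#\ta^j\tb$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:hier} and~\ref{thm:undec}}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
A counter machine can simulate a logspace computation on input $1^n$ in polynomially many steps, by keeping the two halves of the work tape in counters of polynomial value (cf.~\cite{FMR}). Let $M$ work in rounds $n=1,2,\dots$. Round~1 consists of one tick; note that $f(1)=1$. In round $n\geq2$, the machine computes $f(n)-f(n-1)$ and ticks that many times.

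Every round takes at least one step, so $g_M(t)\leq f(t)$. Round $n$ takes $n^{O(1)}$ steps, so there is a constant $c$ with $f(n)\leq g_M(n^c)$ for all $n\geq2$. Hence $\mathcal C(g_M)=\mathcal C(f)$, and Lemma~\ref{lem:machine} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
We have $\Eval(q)\in\NL$ if and only if there are a nondeterministic machine and a constant $c$ such that, for all $\D$, the machine accepts $\D$ within space $c\log|\D|$ exactly when $\D\models q$. For a given $\D$ this is decidable by Theorem~\ref{thm:main}. So the set is in $\Sigma^0_2$.

For hardness, we observe that $\Eval(q_M)\in\NL$ if and only if $g_M$ is bounded. If $g_M$ is bounded, then $\mathcal C(g_M)=\NL$. Otherwise $g_M(n)\lceil\log n\rceil$ is space constructible and grows faster than $\log n$. Then $\mathcal C(g_M)\not\subseteq\NL$ by~(F4), so the complete problem $\Eval(q_M)$ is not in $\NL$.

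From an index of a recursively enumerable set $W$, we can compute a counter machine that ticks in its first step, then enumerates $W$ without repetitions, and ticks once for each element. The function $g_M$ is bounded if and only if $W$ is finite. Finiteness of $W$ is $\Sigma^0_2$-complete~\cite{Soare}.
\end{proof}

\section{Conclusions and Open Problems}

In combined complexity, neither stars over variables nor nested definitions take $\CXRPQ$s beyond $\PSpace$. These features matter for the dependence on the database, and they act through the number of copies of a variable. Nesting can make this number exponential in the query. Iteration can make it grow with the database, at a rate that the query itself can prescribe.

Two questions remain. First, we do not know whether the quadratic dependence on $|V_\D|$ in Theorem~\ref{thm:main} is necessary. Second, Theorem~\ref{thm:hier} rules out a finite classification of all fixed queries, but it does not say which degrees inside $\PSpace$ occur. For example, is there a query whose evaluation problem is $\mathsf{coNP}$-complete?

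\end{document}
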